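\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\les}{\lesssim}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal data for the non-resistive MHD equations]{Optimal Besov data for the non-resistive magnetohydrodynamic equations with fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the $d$-dimensional magnetohydrodynamic (MHD) equations with dissipation $(-\Delta)^\al u$ and no resistivity. For every $0<\al<1+\frac d2$ with $\al\ne1$, we prove local existence and uniqueness when $u_0\in B^{1+d/2-2\al}_{2,1}$ and $b_0\in H^{1+d/2-\al}$, the spaces being homogeneous for $\al>1$. For $\al<1$ this lowers the velocity regularity required by Jiu, Suo, Wu and Yu by more than $\al$ derivatives and reaches the endpoint for the magnetic field. Both regularity indices and both summation indices are optimal: weakening any one of them leads to norm inflation. The same data produce norm inflation when $\al=1$, so this value is a true exception.
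\end{abstract}
\maketitle

\section{Introduction}

In a perfectly conducting fluid the magnetic field lines move with the particles. The flow stretches the field, the field reacts through the Lorentz force, and only the velocity is smoothed by viscosity. We study how rough the initial state of such a fluid may be. The model is
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\na u+\La^{2\al}u+\na P=b\cdot\na b,\\
\p_tb+u\cdot\na b=b\cdot\na u,\\
\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{cases}
\end{equation}
on $\R^d$, $d\ge2$. Here $u$ is the velocity, $b$ the magnetic field, $P$ the pressure and $\La=(-\Delta)^{1/2}$. The viscosity has been scaled to one. Throughout the paper
$$s=1+\tfrac d2 .$$

Most of the literature deals with $\al=1$. Fefferman, McCormick, Robinson and Rodrigo \cite{F1,F2} and Y.~Li \cite{Li} developed the local theory in $H^{\sigma-1}\times H^\sigma$, $\sigma>\frac d2$. The space $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}$ and its homogeneous and $L^p$ versions were treated in \cite{CMRR,Wan,LTY,YLY}. Chen, Nie and Ye \cite{CNY} proved norm inflation when both summation indices exceed one. Further inflation results for $\al=1$ appear in \cite{BGG,WYY,Wang}.

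The closest earlier work is that of Jiu, Suo, Wu and Yu \cite{JSWY}. Their existence and uniqueness theorem assumes
\begin{align*}
&(u_0,b_0)\in\dot B^{s-2\al}_{2,1}\times\dot B^{s-\al}_{2,1}&&\text{if }1\le\al<1+\tfrac d4,\\
&(u_0,b_0)\in B^\sigma_{2,\infty}\times B^\sigma_{2,\infty},\quad\sigma>s-\al,&&\text{if }0\le\al<1.
\end{align*}
For $\al<1$ they explain why their method does not reach the three classes
\begin{equation}\label{three}
B^{s-2\al}_{2,1}\times B^{d/2}_{2,1},\qquad B^{s-2\al}_{2,1}\times B^{s-\al}_{2,1},\qquad B^{s-\al}_{2,1}\times B^{s-\al}_{2,1},
\end{equation}
and they suggest that their assumptions may be optimal. Kim and Zhou \cite{KZ} have announced local existence results in Sobolev spaces for fractional MHD systems; we have not seen their precise statements.

Our goal is to identify the optimal assumptions in the $L^2$-based Besov scale. By a weak solution we mean a distributional solution of \eqref{mhd} written in divergence form. A smooth solution is one in $C([0,T];H^m)$ for all $m$.

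\begin{thm}\label{main}
Let $d\ge2$, $0<\al<s$ and $\al\ne1$. Let $u_0,b_0$ be divergence-free, with
\begin{align*}
&u_0\in\dot B^{s-2\al}_{2,1},\quad b_0\in\dot H^{s-\al}&&\text{if }\al>1,\\
&u_0\in B^{s-2\al}_{2,1},\quad b_0\in H^{s-\al}&&\text{if }\al<1.
\end{align*}
Then \eqref{mhd} has a weak solution on some interval $[0,T]$, $T>0$, with the following properties.

If $\al>1$, it is the only weak solution in $L^2(0,T;\dot H^{s-\al})\times L^\infty(0,T;\dot H^{s-\al})$, and
$$u\in C([0,T];\dot B^{s-2\al}_{2,1})\cap L^1(0,T;\dot B^s_{2,1}),\qquad b\in C([0,T];\dot H^{s-\al}).$$

If $\al<1$, it is the only weak solution with $u,b\in L^2(0,T;H^{s-\al})$, and
$$u,b\in C([0,T];B^{s-2\al}_{2,1}),\qquad \sqrt t\,(u,b)\in L^\infty(0,T;H^{s-\al}),\qquad \sqrt t\,u\in L^2(0,T;H^s).$$
The weights $\sqrt t$ can be dropped if $u_0\in H^{s-\al}$.

In both cases, if the norm $\ep$ of the data is small enough, then one can take $T=1$, and the norm of $\sqrt t\,b(t)$ in the space of $b_0$ is at most $C\ep$.
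\end{thm}

For $0<\al<1$ the velocity now lies in a scaling-critical space, and the second and third classes in \eqref{three} are both admissible. For $\al>1$ the range $\al<1+\frac d4$ becomes $\al<1+\frac d2$. In both cases square summability suffices for $b_0$. The next theorem shows that the last assertion of Theorem \ref{main} fails as soon as one index is weakened.

\begin{thm}\label{sharp}
Let $d\ge2$, $0<\al<s$, $1\le p,q\le\infty$ and $\sigma>(s-\al)/2$. Assume one of the following:
\begin{enumerate}
\item[(i)] $p>1$;
\item[(ii)] $\sigma<s-\al$;
\item[(iii)] $\sigma=s-\al$ and $q>2$;
\item[(iv)] $\sigma=s-\al$, $q=2$ and $\al=1$.
\end{enumerate}
Then for all $0<T\le1$ and $\ep>0$ there is a smooth solution on $[0,T]$ such that
$$\|u_0\|_{B^{s-2\al}_{2,p}}+\|b_0\|_{B^\sigma_{2,q}}<\ep,\qquad \|b(T)\|_{B^\sigma_{2,\infty}}>1/\ep.$$
In cases (ii)--(iv), $u_0=0$. The same holds with homogeneous norms.
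\end{thm}

By embedding, case (i) also covers inhomogeneous velocity spaces of lower regularity. Case (ii) covers the first class in \eqref{three}. We do not address continuous dependence, or the case $\al=p=1$, $\sigma=\frac d2$, $1<q<2$. For $\al=0$ the dissipation gives no smoothing, and we refer to the ideal theory in $B^s_{2,1}$ of Miao and Yuan \cite{MY}.

The main difficulty is the existence part for $\al<1$, where we have no bound for $\na u$ in $L^1_tL^\infty$. We control the gradient $F$ of the flow directly. The key unknown is $\Gamma=F^{-1}\na F$, whose equation contains no term of the form $\na u\,\Gamma$. Up to a correction, $\Gamma$ diffuses along the field lines, and the dissipation in this equation is the $L^2_tH^{s-\al}$ norm of $b$. This bounds $F-I$ in $H^{d/2}$, which just fails to embed in $L^\infty$. An endpoint Sobolev inequality along $b_0$, valid also where $b_0$ vanishes, closes the gap.

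Several ingredients come from earlier work. The damped wave structure along field lines in Lagrangian coordinates was used by Lin, Xu and Zhang \cite{LXZ}. For ideal MHD near a nonzero constant field, H.~Zhang \cite{Zh} and Giardi \cite{Gi} used the corresponding wave structure to lower the regularity. Our uniqueness proofs adapt Yudovich's $L^p$ argument \cite{Yu} and the Lagrangian viewpoint of \cite{DM}. Theorem \ref{sharp} follows the strategy of Bourgain and Li \cite{BL} for the Euler equations, in which a symmetric multiscale flow creates a large deformation that then amplifies a wave packet.

Sections \ref{big} and \ref{small} prove existence for $\al>1$ and $\al<1$. Section \ref{uni} proves uniqueness, and Section \ref{opt} proves Theorem \ref{sharp}. The appendix fixes the notation and collects the tools. We write $\|\cdot\|_r$ for the $H^r$ norm and $B^r$ for $B^r_{2,1}$. In mixed norms the time variable comes first unless subscripts indicate otherwise.

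\section{Existence in Theorem \ref{main} for $\al>1$}\label{big}

Put $\mu=\frac1{2\al}$, $r=\frac1{1-\mu}$, $u_L=e^{-t\La^{2\al}}u_0$ and
$$\|u\|_Y=\|u\|_{L^1(0,T;\dot B^s)}+\|u\|_{L^2(0,T;\dot B^{s-\al})}+\|u\|_{L^r(0,T;\dot B^{d/2})}.$$
We have $\|\dot\Delta_ju_L\|_0\le e^{-ct2^{2\al j}}\|\dot\Delta_ju_0\|_0$. Up to constants, $t^\mu\na u_L$ obeys the same bound. By dominated convergence,
\begin{equation}\label{lin}
\|u_L\|_Y+\|t^\mu\na u_L\|_Y\to0\quad\text{as }T\to0,
\end{equation}
and this quantity is at most $C\|u_0\|_{\dot B^{s-2\al}}$. Since $0<s-\al<\frac d2$, Lemma \ref{prod}(a) bounds $\dv(b\otimes b-u\otimes u)$ in $\dot B^{s-2\al}$ by $C\|(u,b)\|^2_{\dot H^{s-\al}}$. Duhamel's formula and Young's inequality on each block give
\begin{equation}\label{duh}
\|u-u_L\|_Y+\|u-u_L\|_{L^\infty\dot B^{s-2\al}}\les\|(u,b)\|^2_{L^2\dot H^{s-\al}}.
\end{equation}
Also $\|b\cdot\na u\|_{\dot H^{s-\al}}\les\|u\|_{\dot B^s}\|b\|_{\dot H^{s-\al}}$. The standard transport estimate \cite[Section 3.2]{BCD} therefore reads
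\begin{equation}\label{tr}
\|b\|_{L^\infty\dot H^{s-\al}}\les\|b_0\|_{\dot H^{s-\al}}\exp\big(C\|u\|_{L^1\dot B^s}\big).
\end{equation}

Consider the smooth solutions with data $\mathcal P_n(u_0,b_0)$, where $\mathcal P_n=\sum_{|j|\le n}\dot\Delta_j$. As long as $\|u\|_Y\le1$, they satisfy
$$\|u\|_Y\le\|u_L\|_Y+C\|u\|_Y^2+CT\|b_0\|^2_{\dot H^{s-\al}}.$$
By continuity and Lemma \ref{tame}, they exist and are uniformly bounded on an interval $[0,T]$ independent of $n$. For small data we may take $T=1$. The sequence is bounded in $L^2H^{s-\al}_{loc}$, and its time derivatives are bounded in $L^1H^{-m}_{loc}$ for large $m$. The Aubin--Lions lemma gives a subsequence converging in $L^2_{loc}$, and the limit is a weak solution with the same bounds. Continuity in time follows from Duhamel's formula for $u$ and from linear transport theory for $b$. \qed

\section{Existence in Theorem \ref{main} for $\al<1$}\label{small}

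In this section $0<\al<1$, $\kappa=\frac d2-1$ and $J=1+\La^{2\al}$. Note that $\kappa\pm\al$, $\al$ and $\frac d2-\al$ lie in $(-\frac d2,\frac d2)$.

Let $(u,b)$ be a smooth solution on $[0,T]$, $T\le1$. Let $X$ be the flow of $u$ and $F=\na X$, with the convention $(\na v)_{ik}=\p_kv^i$. With $\mathcal A=H^{d/2}\cap L^\infty$, set
$$a(t)=\|(u,b)(t)\|_{s-\al},\quad A=\|a\|_{L^2(0,T)},\quad\beta=\|b_0\|_{s-\al},\quad\delta=\sup_{t\le T}\|F-I\|_{\mathcal A},$$
$$\omega(T)=\sqrt T\beta+\sum_j\min\{1,2^{\al j}\sqrt T\}\,2^{j(s-2\al)}\|\Delta_j(u_0,b_0)\|_0,\qquad\rho=\omega(T)+A^2.$$

\begin{prop}\label{apriori}
There are $\delta_0,C>0$, depending only on $d$ and $\al$, such that $\omega(T),A,\delta\le\delta_0$ implies
$$A+\delta+\sup_t\sqrt t\,a(t)+\|\sqrt t\,u\|_{L^2H^s}\le C\rho,\qquad \sup_ta(t)+\|u\|_{L^2H^s}\le Ca(0).$$
\end{prop}

The proof occupies the next five subsections.

\subsection{The estimate of $u$ in $L^2(0,T;H^{s-\al})$}
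Let $e_j=\|(u_j,b_j)\|_0$, and let $g_j$ be the sum of the $L^2$ norms of the four commutators in the dyadic energy identity \eqref{dy}. That identity and Lemma \ref{comm}(a) give
\begin{equation}\label{eul0}
\sup_te_j+\|\La^\al u_j\|_{L^2L^2}\les e_j(0)+\|g_j\|_{L^1},\qquad\sum_j2^{j(s-2\al)}\|g_j\|_{L^1}\les A^2.
\end{equation}
Fix an integer $N\ge0$ with $1\le2^{\al N}\sqrt T\le2$. Using $\|e_j\|_{L^2(0,T)}\le\sqrt T\sup e_j$ for $j\le N$, we obtain
\begin{equation}\label{eul}
\|u\|_{L^2H^{s-\al}}+\|S_Nb\|_{L^2H^{s-\al}}+\|(1-S_N)u\|_{L^\infty B^{s-2\al}}\les\rho.
\end{equation}

Now apply $\cR=\na^2J^{-1}(1-S_N)$ to the momentum equation:
\begin{gather}
(\p_t+u\cdot\na)\cR u+\na^2u=b\cdot\na\cR b+E,\label{Req}\\
E=[\cR,b\cdot\na]b-[\cR,u\cdot\na]u-\cR\na P+\cR u+\na^2S_Nu.\notag
\end{gather}
The symbol $m$ of $\cR$ satisfies $|m(\xi)|+|\xi||\na m(\xi)|\les\ip\xi^{2-2\al}$ uniformly in $N$. Separating the cases $|\xi|\le|\eta|/2$ and $|\xi|>|\eta|/2$, we find
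$$|m(\xi+\eta)-m(\eta)||\eta|+|m(\xi+\eta)|\min\{|\xi|,|\eta|\}\les|\xi|\ip\eta^{2-2\al}+|\eta|\ip\xi^{2-2\al}.$$
The first term on the left bounds the symbols of the two commutators. The second bounds the symbol of $\cR\na P$, because $\Delta P=\dv\dv(b\otimes b-u\otimes u)$ and $(\xi+\eta)\cdot\hat u(\xi)=\eta\cdot\hat u(\xi)$, and likewise for $b$. By Lemma \ref{prod}(a) with indices $\frac d2-\al$ and $\kappa+\al$, these three terms are $O(a^2)$ in $B^\kappa$. Moreover $\|\na^2S_Nu\|_{B^\kappa}\les2^{\al N}\|u\|_{s-\al}$. Hence \eqref{eul} yields
\begin{equation}\label{Ebd}
\|\cR u\|_{L^\infty B^\kappa}+\|E\|_{L^1B^\kappa}\les\rho.
\end{equation}

\subsection{The change of variables}
Put $D=b_0\cdot\na$, $V=(\na u)\circ X$ and $W=(\na b)\circ X$. The Cauchy formula $b\circ X=DX$ gives $D(f\circ X)=(b\cdot\na f)\circ X$, and
\begin{equation}\label{Feq}
\p_tF=VF,\qquad DF=WF-F\na b_0.
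\end{equation}
Since $\det F=1$, the entries of $F^{-1}$ are polynomials in those of $F$.

\begin{lemma}\label{change}
Let $\delta$ be small and $\delta'=\delta^{1/(d+1)}$.
\begin{enumerate}
\item[(a)] Composition with $X^{\pm1}$ is uniformly bounded on $H^r$ and $B^r$ for $|r|<s$.
\item[(b)] The operator $\mathcal Lf=(J(f\circ X^{-1}))\circ X$ satisfies $\|(\mathcal L-J)f\|_{r-2\al}\les\delta'\|f\|_r$ for $\al\le r\le\frac d2$.
\item[(c)] If $\Pi$ is a matrix-valued polynomial and $\Pi(I)$ is the identity, then
$$\|\Pi(F)-\Pi(I)\|_{\mathcal A}\les\delta,\qquad\|\p_t\Pi(F)\|_{d/2-\al}+\|D\Pi(F)\|_{d/2-\al}\les a+\beta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cases $H^0$ and $H^1$ are clear, and interpolation gives $0\le r\le1$. We have $\na(f\circ X)=(\na f\circ X)F$ and $\na(f\circ X^{-1})=(\na f\,F^{-1})\circ X^{-1}$. With Lemma \ref{prod}(b), these formulas pass from $r-1$ to $r$ as long as $r<s$. The two composition operators are adjoint to each other, which gives negative $r$. Real interpolation gives $B^r$.

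(b) The Gagliardo formula and a change of variables give
$$\ip{(\mathcal L-J)f,g}=c\iint(f(y)-f(z))(g(y)-g(z))\big(|X(y)-X(z)|^{-d-2\al}-|y-z|^{-d-2\al}\big)\,dy\,dz.$$
The last factor is $O(\delta|y-z|^{-d-2\al})$. So the operator norm is $O(\delta)$ for $r=\al$. By (a) it is $O(1)$ for $r=\frac{d+1}2$, and we interpolate.

(c) This follows from \eqref{Feq}, part (a) and Lemma \ref{prod}(b).
\end{proof}

\subsection{The estimate of $b$ in $L^2(0,T;H^{s-\al})$}
Define the pull-back of a tensor $G^i_{kl}$ by
$$(X^*G)^i_{kl}=(F^{-1})_{ii'}\,(G^{i'}_{k'l'}\circ X)\,F_{k'k}F_{l'l}.$$
It has the form $\Pi(F)(G\circ X)$ with $\Pi$ as in Lemma \ref{change}(c). Thus $X^*$ and its inverse are bounded on $H^r$ and $B^r$ for $|r|<\frac d2$.

Let $\Gamma^i_{kl}=(F^{-1})_{in}\p_k\p_lX^n$. Then $\Gamma(0)=0$ and $\|\Gamma\|_\kappa\les\delta$. The chain rule and \eqref{Feq} give the exact identities
\begin{align}
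\p_t\Gamma&=X^*\na^2u,\label{G1}\\
D\Gamma^i_{kl}&=(X^*\na^2b)^i_{kl}-\p_k\p_lb_0^i+\p_nb_0^i\,\Gamma^n_{kl}-\p_kb_0^n\,\Gamma^i_{nl}-\p_lb_0^n\,\Gamma^i_{kn}.\label{G2}
\end{align}
Set $\Phi=X^*\cR u$ and $\Psi=X^*\cR b$. The pull-back of \eqref{Req} is
\begin{equation}\label{key}
\p_t(\Gamma+\Phi)=D\Psi+\mathcal E,\qquad \mathcal E=X^*E+\p_t\Pi(F)\,(\cR u\circ X)-D\Pi(F)\,(\cR b\circ X).
\end{equation}
By \eqref{Ebd}, Lemma \ref{change} and Lemma \ref{prod}(a),
\begin{equation}\label{bds}
\|\Phi\|_{L^\infty B^\kappa}+\|\mathcal E\|_{L^1B^\kappa}\les\rho,\qquad\|\Phi\|_{\kappa+\al}\les\|u\|_{s-\al},\qquad\|\Psi\|_{\kappa+\al}\les\|b\|_{s-\al}.
\end{equation}

We use the inner product $\ip{f,g}_\kappa=\sum_j2^{2j\kappa}\ip{f_j,g_j}$ on $H^\kappa$. Write $G=X^*\na^2b$. Identity \eqref{G2} and Lemma \ref{prod}(a) give
$$\|D\Gamma-G\|_{\kappa-\al}\les\beta.$$
Next, $X^*J^{-1}\na^2b=\Pi(F)\mathcal L^{-1}\Pi(F)^{-1}G$ and $\mathcal L^{-1}-J^{-1}=J^{-1}(J-\mathcal L)\mathcal L^{-1}$. So Lemma \ref{change} gives
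$$\|\Psi-J^{-1}G\|_{\kappa+\al}\les\delta'\|b\|_{s-\al}+\|S_Nb\|_{s-\al}.$$
Finally, $\ip{J^{-1}G,G}_\kappa\approx\|G\|^2_{\kappa-\al}$ and $\|b\|_{s-\al}\approx\|G\|_{\kappa-\al}+\|S_Nb\|_{s-\al}$. For small $\delta_0$ these facts imply
\begin{equation}\label{coer}
\ip{\Psi,D\Gamma}_\kappa\ge c\|b\|^2_{s-\al}-C\beta^2-C\|S_Nb\|^2_{s-\al}.
\end{equation}

Since $D$ is skew-symmetric on $L^2$, Lemma \ref{comm}(a) with $r=\kappa+\al$ and $r=\kappa$ shows that
$$|\ip{D\Psi,\Gamma}_\kappa+\ip{\Psi,D\Gamma}_\kappa|\les\beta\|\Psi\|_{\kappa+\al}\|\Gamma\|_\kappa.$$
Also $|\ip{\Phi,\p_t\Gamma}_\kappa|\les\|u\|^2_{s-\al}$ by \eqref{G1}. Pairing \eqref{key} with $\Gamma$ therefore gives
$$\frac d{dt}\Big(\frac12\ip{\Gamma,\Gamma}_\kappa+\ip{\Phi,\Gamma}_\kappa\Big)+\ip{\Psi,D\Gamma}_\kappa\le C\|u\|^2_{s-\al}+C\big(\|\mathcal E\|_\kappa+\beta a\big)\|\Gamma\|_\kappa.$$
We integrate and use \eqref{eul}, \eqref{bds} and \eqref{coer}. The result is
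$$\|\Gamma\|^2_{L^\infty H^\kappa}+\|b\|^2_{L^2H^{s-\al}}\les\rho^2+\rho\|\Gamma\|_{L^\infty H^\kappa}.$$
Now $\na F=F\Gamma$, and $\|F-I\|_0\les A$ by \eqref{Feq}. Hence
\begin{equation}\label{first}
A+\|F-I\|_{L^\infty H^{d/2}}\les\rho.
\end{equation}

\subsection{The pointwise estimate of $(u,b)$ in $H^{s-\al}$}
Differentiate \eqref{mhd} and compose with $X$. With $[V,W]=VW-WV$, we get
$$\p_tW=DV+[V,W],\qquad\p_tV+\mathcal LV=DW+\big(\na u+(\na b)^2-(\na u)^2-\na^2P\big)\circ X.$$
Since $\Delta P=\operatorname{tr}((\na b)^2-(\na u)^2)$, the last term is $O(a+a^2)$ in $H^{d/2-2\al}$.

Let $\gamma=\frac d2-\al$, $\gamma'=\min\{\gamma,1\}$ and $L=(1-\Delta)^{\gamma/2}$. The quantity $\ell=|\ip{\xi+\eta}^\gamma-\ip\eta^\gamma|$ satisfies
$$\ell\les\ip\xi^\gamma+\ip\xi^{\gamma'}\ip\eta^{\gamma-\gamma'},\qquad\ell\,|\eta|\les\ip\xi\ip\eta^\gamma+\ip\xi^{\gamma+1-\gamma'}\ip\eta^{\gamma'}.$$
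By Lemma \ref{prod}(a), it follows that
$$\|[L,f]g\|_0\les\|f\|_{d/2}\|g\|_\gamma,\qquad\|[L,D]f\|_0\les\beta\|f\|_{d/2},\qquad\|[L,D]g\|_{-\al}\les\beta\|g\|_\gamma.$$
Put $v=LV$ and $w=LW$. Using also Lemma \ref{change}(b) and $\|[V,v]\|_{-\al}\les a^2$, we obtain
$$\p_tw-[V,w]=Dv+R_1,\qquad\p_tv-[V,v]+Jv=Dw+R_2,$$
$$\|R_1\|_0\les(a+\beta)\|v\|_\al,\qquad\|R_2\|_{-\al}\les\delta'\|v\|_\al+(1+a+\beta)a.$$

The brackets are removed by conjugation. Let $\mathcal Cz=F^{-1}zF$ and $Q=\mathcal C^{T}\mathcal C$. Then $\p_t(\mathcal Cz)=\mathcal C(\p_tz-[V,z])$, and so
$$\frac12\frac d{dt}\|(\mathcal Cv,\mathcal Cw)\|_0^2+\ip{Jv,Qv}=-\ip{(DQ)v,w}+\ip{R_1,Qw}+\ip{R_2,Qv}.$$
By Lemmas \ref{change}(c) and \ref{prod}, $\ip{Jv,Qv}\ge c\|v\|_\al^2$ and $\|(DQ)v\|_0\les(a+\beta)\|v\|_\al$. Let $y=\|(\mathcal Cv,\mathcal Cw)\|_0^2+\|(u,b)\|_0^2$, so that $y\approx a^2$. For small $\delta_0$ we arrive at
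$$y'+c\|u\|_s^2\le C(1+a^2+\beta^2)\,y.$$
The integral of $1+a^2+\beta^2$ is at most $3$. Gronwall's inequality for $y$ gives the second bound in Proposition \ref{apriori}. Gronwall's inequality for $ty$ gives
\begin{equation}\label{second}
\sup_t\sqrt t\,a(t)+\|\sqrt t\,u\|_{L^2H^s}\les A\les\rho.
\end{equation}

\subsection{The estimate of $F-I$ in $L^\infty$}
The following inequality replaces the false embedding $H^{d/2}\subset L^\infty$.

\begin{lemma}\label{sob}
Let $\tau>0$ with $\tau\beta\le1$. If $f,\vartheta,g\in H^\infty$ and $\na f=D\vartheta+g$, then
$$\|f\|_{L^\infty}\les M:=\|f\|_{d/2}+\tau\|Df\|_{d/2-\al}+\tau^{-1}\|\vartheta\|_{\kappa+\al}+\|g\|_{B^\kappa}.$$
\end{lemma}

\begin{proof}
Clearly $\|f_{-1}\|_{L^\infty}\les M$. Fix $x_0$, and for $j\ge0$ put $\lambda_j=\tau|b_0(x_0)|2^{j(1-\al)}$.

We can write $f_j=2^{-j}P_j\cdot\na f$ with $P_j$ as in Lemma \ref{comm}. Thus
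$$f_j=2^{-j}\big(DP_j\cdot\vartheta+[P_j,D]\cdot\vartheta+P_j\cdot g\big).$$
By Bernstein's inequality, the first term is $O(\lambda_jM)$ at $x_0$. By Lemma \ref{comm}(a), the $L^\infty$ norms of the other two terms have sum $O(M)$ over $j$. Hence $\sum_{\lambda_j\le1}|f_j(x_0)|\les M$.

Now let $\lambda_j>1$. Take a Schwartz function $\chi$ with $\chi(0)=1$ and $\hat\chi$ compactly supported, and set
$$h(x)=\chi\big(2^j\lambda_j^{-1/2}(x-x_0)\big)f_j(x).$$
Then $h$ has frequencies $O(2^j)$ and $\|h\|_0\les2^{-jd/2}M$. Lemma \ref{comm}(a) gives $\tau\|Df_j\|_0\les2^{j(\al-d/2)}M$. Sobolev embedding gives $|b_0(x)-b_0(x_0)|\les\beta|x-x_0|^{1-\al}$. Therefore
$$\tau\|b_0(x_0)\cdot\na h\|_0\les2^{j(\al-d/2)}M\big(1+\lambda_j^{(1-\al)/2}+\lambda_j^{1/2}\big),$$
where the last term comes from differentiating $\chi$. With $e=b_0(x_0)/|b_0(x_0)|$, this says that $\|\p_eh\|_0\les2^{j(1-d/2)}\lambda_j^{-1/2}M$. We apply Bernstein's inequality on the hyperplane through $x_0$ orthogonal to $e$, and then integrate in the direction $e$:
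$$|f_j(x_0)|^2=|h(x_0)|^2\les2^{j(d-1)}\|h\|_0\|\p_eh\|_0\les\lambda_j^{-1/2}M^2.$$
Since $\al<1$, the $\lambda_j$ grow geometrically, and so $\sum_{\lambda_j>1}|f_j(x_0)|\les M$.
\end{proof}

Integrating \eqref{key} gives $\Gamma(t)=D\Theta+g_1$ with $\Theta=\int_0^t\Psi$. By \eqref{bds}, $\|\Theta\|_{\kappa+\al}\les\sqrt tA$ and $\|g_1\|_{B^\kappa}\les\rho$. Hence
$$\na F=F\Gamma=D(F\Theta)+\big(Fg_1-(DF)\Theta\big).$$
By \eqref{second}, $\sqrt t\,\|DF\|_{d/2-\al}\les\sqrt t\,(a+\beta)\les\rho$. So the last bracket is $O(\rho)$ in $B^\kappa$ by Lemma \ref{prod}. Lemma \ref{sob} with $\tau=\sqrt t$ and \eqref{first} now give $\|F(t)-I\|_{L^\infty}\les\rho$. This proves Proposition \ref{apriori}. \qed

\subsection{Completion of the existence proof}
For the data of Theorem \ref{main} we have $\omega(T)\to0$ as $T\to0$, and $\omega(1)\les\|u_0\|_{B^{s-2\al}}+\beta$. Replacing the data by $S_n(u_0,b_0)$ does not increase $\omega$. We may assume that $C\ge1$ and $C\delta_0\le\frac12$ in Proposition \ref{apriori}. Fix $T$ with $2C\omega(T)<\delta_0$.

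For each of the smooth solutions, $A$ and $\delta$ depend continuously on the length of the time interval and vanish initially. Hence $A+\delta\le2C\omega(T)$ for as long as the solution exists in $[0,T]$. The second bound of Proposition \ref{apriori} and Lemma \ref{tame} show that it exists on all of $[0,T]$.

As in Section \ref{big}, a subsequence converges to a weak solution with the same bounds on $(u,b)$. The unweighted bound is uniform in $n$ if $u_0\in H^{s-\al}$. The nonlinear terms of the limit lie in $L^1L^2$, so each dyadic block is continuous in time. By \eqref{eul0}, $\sum_j2^{j(s-2\al)}\sup_te_j<\infty$. Thus $(u,b)\in C([0,T];B^{s-2\al})$. \qed

\section{Uniqueness in Theorem \ref{main}}\label{uni}

Let $(u_1,b_1)$ be the solution constructed above, and let $(u_2,b_2)$ be another solution in the stated class with the same data. A tilde denotes a difference, as in $\tilde u=u_2-u_1$. It suffices to prove equality for a short time, because both arguments below can be restarted at any time at which the solutions agree.

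\subsection{The case $\al>1$}
By \eqref{duh}, both velocities lie in $Y\cap C([0,T];\dot B^{s-2\al})$. So they have bi-Lipschitz flows $X_i$, and uniqueness for the linear induction equation gives $b_i\circ X_i=F_ib_0$, where $F_i=\na X_i$. Put
$$v_i=u_i\circ X_i,\qquad V_i=(\na u_i)\circ X_i,\qquad G_i=F_ib_0\otimes F_ib_0-v_i\otimes v_i.$$
Let $p=\frac d{\al-1}\in(2,\infty)$, and let $I_\gamma$ denote convolution with $|x|^{\gamma-d}$. O'Neil's inequality in Lorentz spaces \cite{ON} gives
\begin{equation}\label{lor}
\dot H^{s-\al}\subset L^{p,2},\qquad I_{\al-1}:L^{p/2,1}\to L^{p,2},\qquad I_{2\al-2}:L^{p/2,1}\to L^\infty.
\end{equation}
The triangle inequality in $L^{p/2,1}$ gives $L^2_tL_y^{p,2}\subset L^{p,2}_yL^2_t$. So, with $\mu$ and $r$ as in Section \ref{big},
$$M=\|\tilde F\|_{L^\infty_{t,y}}+\|\tilde v\|_{L^\infty_yL^r_t}+\|\tilde v\|_{L^{p,2}_yL^2_t}$$
is finite. By H\"older's inequality, $h=\int_0^T(M|G_1|+|\tilde G|)\,dt$ satisfies $\|h\|_{L^{p/2,1}}\le o(1)M$ as $T\to0$.

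With the kernel $K$ of Lemma \ref{ker}, Duhamel's formula reads, for $k=0,1$,
$$\big(\na^k(u_i-u_L)\big)(t,X_i(t,y))=\int_0^t\!\!\int\na^kK\big(t-\tau,X_i(t,y)-X_i(\tau,z)\big)G_i(\tau,z)\,dz\,d\tau.$$
Take $T$ so small that $\|F_i-I\|_{L^\infty}\le\frac12$ and $\|u_i\|_{L^rL^\infty}\le\frac12$. Let $X^\lambda=X_1+\lambda\tilde X$ for $0\le\lambda\le1$, and $\varrho=(t-\tau)^\mu+|y-z|$. H\"older's inequality in time gives $|\tilde X(t,y)|\le Mt^\mu$ and
$$(t-\tau)^\mu+|X^\lambda(t,y)-X^\lambda(\tau,z)|\ge\varrho/2,\qquad|\tilde X(t,y)-\tilde X(\tau,z)|\le M\varrho.$$
By the mean value theorem, $|\tilde v|$ (for $k=0$) and $|\tilde V|$ (for $k=1$) are at most
$$Mt^\mu\int_0^1|\na^{k+1}u_L|(t,X^\lambda(t,y))\,d\lambda+C\int_0^t\!\!\int\varrho^{-d-1-k}\big(M|G_1|+|\tilde G|\big)(\tau,z)\,dz\,d\tau.$$

Apply Young's inequality in time to the double integral. For $k=0$, its $L^2_t$ norm is $\les I_{\al-1}h(y)$ and its $L^r_t$ norm is $\les I_{2\al-2}h(y)$. For $k=1$, its $L^1_t$ norm is $\les I_{2\al-2}h(y)$. The time integrals converge because $\al<s$. The term with $u_L$ is $o(1)M$ in the corresponding norms, by \eqref{lin} and because $X^\lambda(t)$ is uniformly bi-Lipschitz. Finally, $\p_t\tilde F=V_1\tilde F+\tilde VF_2$ gives $\|\tilde F\|_{L^\infty}\les\|\tilde V\|_{L^\infty_yL^1_t}$. By \eqref{lor} we conclude that $M\le o(1)M$. So $M=0$ for small $T$. \qed

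\subsection{The case $\al<1$}
Let $y=\|(\tilde u,\tilde b)\|_0^2$ and $a=1+\sum_i\|(u_i,b_i)\|_{s-\al}\in L^2(0,T)$. Since $s-\al>\frac d2\ge1$, all nonlinear terms lie in $L^1L^2$. Both solutions therefore belong to $C([0,T];L^2)$, and energy estimates are justified. By interpolation, the nonlinear terms are $O(a^{1+\vartheta})$ in $L^2$, where $\vartheta=\frac1{s-\al}<1$. Hence $y(t)\le Ct^{1-\vartheta}$.

The energy identity for the difference gives
$$\tfrac12y'+\|\La^\al\tilde u\|_0^2\le\int|\na u_1|\big(|\tilde u|^2+|\tilde b|^2\big)\,dx+C\|\na b_1\|_{d/2-\al}\|\tilde u\|_\al\|\tilde b\|_0.$$
We use $\|(\tilde u,\tilde b)\|_{L^\infty}\les a$ and the inequality $\|f\|_{L^p}\le C\sqrt p\,\|f\|_{d/2}$, $2\le p<\infty$. This gives
$$y'\le Ca^2y+C\sqrt p\,\|u_1\|_s\,a^{2/p}\,y^{1-1/p}.$$
We integrate the resulting inequality for $y^{1/p}$ from $e^{-p}$ to $t\le1$:
$$y(t)^{1/p}\le e^{C/p}\Big(y(e^{-p})^{1/p}+\frac C{\sqrt p}\,\|\sqrt\tau\,u_1\|_{L^2(0,t;H^s)}\Big(\int_{e^{-p}}^ta^{4/p}\frac{d\tau}\tau\Big)^{1/2}\Big).$$
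By H\"older's inequality, the last integral is at most $(e^p\|a\|^2_{L^2})^{2/p}p^{1-2/p}\le Cp$. Therefore
$$\limsup_{p\to\infty}y(t)^{1/p}\le e^{\vartheta-1}+C\|\sqrt\tau\,u_1\|_{L^2(0,t;H^s)}.$$
For small $t$ the right side is less than one, which forces $y(t)=0$. The proof of Theorem \ref{main} is complete. \qed

\section{Optimality of the assumptions}\label{opt}

This section proves Theorem \ref{sharp}. For a volume-preserving map $X$ write $X_*v=(\na X\,v)\circ X^{-1}$. Let $\mathcal G$ be the group generated by the coordinate reflections and the permutations of $x'=(x_2,\dots,x_d)$. We call $(u,b)$ \emph{symmetric} if $O_*u=u$ and $O_*b=b$ for all $O\in\mathcal G$. In case (iv) the second condition is replaced by $O_*b=O_{11}b$.

Smooth solutions preserve symmetry. For a symmetric solution, $u$ is odd and $\na X(t,0)=E_{\theta(t)}$, where
$$E_\theta=\operatorname{diag}\big(e^\theta,e^{-\theta/(d-1)},\dots,e^{-\theta/(d-1)}\big),\qquad\theta(t)=\int_0^t\p_1u^1(\tau,0)\,d\tau.$$

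\begin{prop}\label{deform}
In each case of Theorem \ref{sharp}, and for all $0<T\le1$, $\ep>0$ and $M\ge1$, there is a smooth symmetric solution on $[0,T]$ with data of norm less than $\ep$, with $b_0=0$ near the origin, and with $\theta(T)\ge M$. In cases (ii)--(iv), $u_0=0$.
\end{prop}

We shall use the following perturbation scheme twice. Let $(\bar u,\bar b)$ be a smooth solution on $[0,T]$. Let $h_0\in C_c^\infty$ be divergence-free and supported away from $\operatorname{supp}\bar b_0$. Let $(u,b)$ be the smooth solution with data $(\bar u_0,\bar b_0+h_0)$, and let $X$ be its flow. Then $b=b'+h$, where $b'=X_*\bar b_0$ and $h=X_*h_0$ have disjoint supports. In particular $\|b'\|_m+\|h\|_m\les\|b\|_m$ for integers $m\ge0$.

Given a smooth divergence-free corrector $w$, the fields $z=u-\bar u-w$ and $g=b'-\bar b$ satisfy
\begin{align*}
\p_tz+u\cdot\na z+z\cdot\na\bar u+\La^{2\al}z+\na\pi&=b'\cdot\na g+g\cdot\na\bar b+R_1+R_2,\\
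\p_tg+u\cdot\na g+z\cdot\na\bar b&=b'\cdot\na z+g\cdot\na\bar u+R_3,
\end{align*}
where
$$R_1=\mathbb P(h\cdot\na h)-\La^{2\al}w,\quad R_2=-\p_tw-u\cdot\na w-w\cdot\na\bar u,\quad R_3=b'\cdot\na w-w\cdot\na\bar b.$$
With $\bar C$ depending only on $(\bar u,\bar b)$, the energy estimate gives
\begin{multline}\label{stab}
\|(z,g)\|_{L^\infty L^2}+\|\La^\al z\|_{L^2L^2}\\
\le\bar C\big(\|w(0)\|_0+\min\{\|R_1\|_{L^1L^2},\|\La^{-\al}R_1\|_{L^2L^2}\}+\|(R_2,R_3)\|_{L^1L^2}\big).
\end{multline}

\subsection{From large deformation to norm inflation}
We first deduce Theorem \ref{sharp} from Proposition \ref{deform}. Let $(\bar u,\bar b)$ be the solution in that proposition, with flow $\bar X$, and put $\theta=\theta(T)$. Choose $\phi\in C_c^\infty$ with $\|\phi\|_0=1$, supported in a small ball on which $\bar b_0=0$ and $|\na\bar X(T)-E_\theta|\le\frac18$. Set
$$h_0=(\p_2\psi,-\p_1\psi,0,\dots,0),\qquad\psi=\ep N^{-\sigma-1}\phi(x)\sin(Nx_2).$$
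For large $N$ we have $\|h_0\|_{B^\sigma}\le C\ep$, with $C$ independent of $\phi$. Also $\|h_0\|_{L^\infty}=O(N^{-\sigma})$ and $\|h_0\cdot\na h_0\|_0=O(N^{-2\sigma})$.

Let $[0,T_N]\subset[0,T]$ be the largest interval on which $\|u-\bar u\|_{L^2B^s}\le1$ and $[b-\bar b]_\al\le1$; this seminorm is defined in the appendix. On this interval Lemma \ref{tame} gives, for every large integer $m$,
$$\|b\|_{L^\infty H^m}+\|u\|_{L^2H^{m+\al}}=O(N^m).$$
Since $s\ge2$, the matrix $F=\na X$ satisfies $\|F\|_{L^\infty}+\|\na F\|_0=O(1)$. The identity $(h\cdot\na h)\circ X=h_0\cdot\na(Fh_0)$ then gives $\|h\cdot\na h\|_0=O(N^{-2\sigma})$. By \eqref{stab} with $w=0$,
$$\|u-\bar u\|_{L^2H^\al}+\|g\|_{L^\infty L^2}=O(N^{-2\sigma}).$$
Because $2\sigma>s-\al$, interpolation with $m$ large shows that $u-\bar u\to0$ in $L^2B^s$ and $g\to0$ in $L^\infty H^{s-\al}$. Further, $\|h_j\|_{L^\infty}\les\min\{N^{-\sigma},2^{j(d/2-m)}N^m\}$ and $\sigma>1-\al$, so $[h]_\al\to0$. Thus $T_N=T$ for large $N$, and $F\to\na\bar X$ uniformly.

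At time $T$ we therefore have $|Fe_1|\approx e^\theta$ and $|Fe_2|\le2$ on $\operatorname{supp}\phi$. Hence $\|h(T)\|_0\ge c\ep e^\theta N^{-\sigma}$. For a test field $\zeta$, integration by parts gives
$$\int h\cdot\zeta\,dx=\int\psi\,\big(\p_2X\cdot\p_1(\zeta\circ X)-\p_1X\cdot\p_2(\zeta\circ X)\big)\,dy,$$
so $\|h(T)\|_{\dot H^{-1}}\le C\ep e^\theta N^{-\sigma-1}$. It follows that the frequencies $|\xi|\ge cN$ carry at least half of $\|h(T)\|_0$. On those frequencies $b'=\bar b+g$ has norm $o(N^{-\sigma})$. Thus $\|b(T)\|_{\dot B^\sigma_{2,\infty}}\ge c\ep e^M$, with $c$ independent of $\ep$ and $M$. Taking $M$ large proves Theorem \ref{sharp}. It remains to prove Proposition \ref{deform}.

\subsection{Can the assumption on $u_0$ be weakened?}
Consider case (i). Let $\phi$ be a multiple of $\mathbb P(\p_1\zeta\,e_1)$, where $\hat\zeta\ge0$ is a nonzero smooth radial function supported in $1\le|\xi|\le2$. We normalize it so that $\p_1\La^{-2\al}\phi^1(0)=1$. Take
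$$b_0=0,\qquad u_0=\frac{M+1}n\sum_{k=n+1}^{2n}2^{k(2\al-1)}\phi(2^kx).$$
These data are symmetric. As $n\to\infty$ they tend to zero in $B^{s-2\al}_{2,p}$, in $H^{s-2\al}$, and in the homogeneous versions of both spaces.

Summing \eqref{eul0} in $\ell^2$ if $\al<1$, or using \eqref{duh} and homogeneous norms if $\al>1$, we have
$$\|u\|_{L^2H^{s-\al}}\les\|u_0\|_{H^{s-2\al}}+\|u\|^2_{L^2H^{s-\al}}.$$
By continuity and Lemma \ref{tame}, the solution is smooth on $[0,T]$ for large $n$, and $\|u\|_{L^2\dot H^{s-\al}}\to0$. For $\al=1$ this conclusion is the Fujita--Kato theorem \cite[Chapter 5]{BCD}.

The linear evolution contributes $\p_1\La^{-2\al}(1-e^{-T\La^{2\al}})u_0^1(0)$ to $\theta(T)$, and this tends to $M+1$. By Lemma \ref{ker}, the Duhamel term contributes at most
$$C\int_0^T\!\!\int|x|^{-2(s-\al)}|u|^2\,dx\,dt\les\|u\|^2_{L^2\dot H^{s-\al}}\to0.$$
This proves Proposition \ref{deform} in case (i).

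\subsection{Can the assumption on $b_0$ be weakened?}
We add many small copies of one magnetic profile at widely separated scales. The strain generated by a profile $H$ is
$$\cS(H)=\na\La^{-2\al}\mathbb P\dv(H\otimes H).$$
Its symbol is locally integrable because $\al<s$. Hence
\begin{equation}\label{Sb}
\|\cS(H)-\cS(H')\|_{L^\infty}\les\|H+H'\|_{d+2}\|H-H'\|_{d+2}.
\end{equation}
Put $\gamma_\varphi(\theta)=\cS((E_\theta)_*\varphi)_{11}(0)$.

\begin{lemma}\label{profile}
There is a divergence-free $\varphi\in C_c^\infty(\R^d\setminus\{0\})$, with the symmetry required of $b$, such that $\gamma_\varphi\ge1$ on $[-1,M+1]$. In case (iv), $\|\varphi\|_{\dot H^{d/2}}$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
If $H$ vanishes near $0$, then $\cS(H)_{11}(0)=\int k_{lm}H^lH^m\,dx$. Here $k_{lm}$ is the kernel of the multiplier $|\xi|^{-2\al}(\xi_1^2\xi_l\xi_m|\xi|^{-2}-\delta_{1l}\xi_1\xi_m)$. The matrix $k$ has trace zero, and $k_{11}$ has symbol $-|\xi|^{-2\al-2}\xi_1^2|\xi'|^2$. Writing $|\xi|^{-2\al-2}=c\int_0^\infty t^\al e^{-t|\xi|^2}dt$, we see that for $x\ne0$
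$$k_{11}(x)=|x|^{2\al-d-6}\,Q(x_1^2,|x'|^2)$$
with a quadratic form $Q$. The symbol is not a polynomial, so $Q\ne0$. Hence $k_{11}$ has a strict constant sign on a punctured cone $0<|x'|<cx_1$, where $c$ may be taken small. Choose $x_0$ with distinct positive coordinates such that $E_\theta x_0$ lies in this cone for all $\theta\ge-1$.

\emph{Cases (ii) and (iii).} Let $G=e_1\otimes e_1$ if the sign is positive, and $G=I-e_1\otimes e_1$ otherwise. Then $k(E_\theta x_0):E_\theta GE_\theta>0$ on $[-1,M+1]$. This remains true for a nearby positive definite matrix $G'$. There is a divergence-free $\psi\in C_c^\infty$ with $\int\psi\otimes\psi=G'$: take a sum of disjointly supported planar vortices and make a linear change of variables. Set
$$\varphi=\sum_{O\in\mathcal G}O_*\big(\lambda^{d/2}\psi(\lambda(\cdot-x_0))\big).$$
For large $\lambda$ the summands have disjoint supports. As $\lambda\to\infty$, $\gamma_\varphi(\theta)$ tends to $|\mathcal G|\,k(E_\theta x_0):E_\theta G'E_\theta$ uniformly on $[-1,M+1]$. A multiple of $\varphi$ has the required property.

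\emph{Case (iv).} Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. The field
$$\varphi_\ell=\chi\Big(\frac{\log|x|}\ell\Big)e_1+\frac1{(d-1)\ell}\,\chi'\Big(\frac{\log|x|}\ell\Big)\Big(e_1-\frac{x_1x}{|x|^2}\Big)$$
is divergence-free and symmetric. Its gradient has the form $\ell^{-1}\sum_{|i|\les\ell}2^if_i(2^ix)$, with $f_i$ bounded in $C_c^\infty$. Almost orthogonality gives $\|\varphi_\ell\|_{\dot H^{d/2}}\les\ell^{-1/2}$. In polar coordinates,
$$\gamma_{\varphi_\ell}(\theta)=\ell\, e^{2\theta}\int_{\mathbb S^{d-1}}k_{11}(E_\theta\omega)\,d\omega\int\chi^2+c_1(\theta)\int\chi\chi'+O(1/\ell).$$
The spherical integral vanishes, since $k_{11}\circ E_\theta$ is the kernel of a multiplier homogeneous of degree zero. Also $\int\chi\chi'=0$. So $\gamma_{\varphi_\ell}=O(1/\ell)$.

Let $\psi\ge0$ be a nonzero bump function supported near $x_0$, and put
$$\varphi'=\sum_{O\in\mathcal G}O_{11}\,O_*(\p_2\psi,-\p_1\psi,0,\dots,0).$$
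For large $\ell$, $\varphi_\ell=e_1$ near $\operatorname{supp}\varphi'$. The cross term in $\gamma_{\varphi_\ell+\varphi'}$ is then $e^\theta\p_1^2(-\Delta)^{-1}((E_\theta)_*\varphi')^1(0)$. Up to a nonvanishing factor continuous in $\theta$, it equals $\int\mathcal K(E_\theta y)\psi(y)\,dy$, where
$$\mathcal K(x)=x_2\big((d+2)x_1^2-|x|^2\big)|x|^{-d-4}$$
is a multiple of a third derivative of the Newtonian potential. This integral is positive on $[-1,M+1]$. After multiplying $\varphi'$ by a constant, the cross term is at least $2$. Now take $\varphi=\lambda\varphi_\ell+\lambda^{-1}\varphi'$, choosing first $\lambda$ and then $\ell$ large.
\end{proof}

\begin{lemma}\label{bubble}
For $R\ge1$ there are $\eta_0,C_R>0$, depending only on $R,\varphi,d,\al$, with the following property. Let $(\bar u,\bar b)$ be smooth and symmetric on $[0,T]$, with $\bar b_0=0$ near $0$, $\|\na\bar u\|_{L^1L^\infty}\le R$ and $\sup_t[\bar b]_\al<1$. Let $h_0=\eta N^{\al-1}\varphi(Nx)$ with $0<\eta\le\eta_0$. Then, for all large $N$, the perturbed solution is smooth on $[0,T]$, $\sup_t[b]_\al<1$, and
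$$\int_0^T\big\|\na(u-\bar u)-\eta^2\cS\big((E_{\bar\theta(t)})_*\varphi\big)(N\cdot)\big\|_{L^\infty}dt\le C_R\eta^3.$$
\end{lemma}

\begin{proof}
We work on the largest interval $[0,T_N]\subset[0,T]$ on which $\|\na u\|_{L^1L^\infty}\le R+1$ and $[b]_\al\le1$. Estimate \eqref{sep} below, applied at $t=0$, shows that this interval is nontrivial. Let $m=2d+4$. For large $N$, Lemma \ref{tame} gives
\begin{equation}\label{high}
\|b\|_{L^\infty H^m}+\|\La^\al u\|_{L^2H^m}\le C_R\,\eta N^{m+\al-s}.
\end{equation}
Put $H=N^{1-\al}h(\cdot/N)$ and $U=Nu(\cdot/N)$. Then $\p_tH=H\cdot\na U-U\cdot\na H$ and $|U(x)|\le|x|\|\na u\|_{L^\infty}$. So $H$ is supported in $|x|\le C_R$, and
$$\|H\|_{L^\infty H^m}+\|\p_tH\|_{L^1L^2}\le C_R\eta.$$

We apply \eqref{stab} with
$$w=N^{-1}\big(\mathcal P_n\La^{-2\al}\mathbb P\dv(H\otimes H)\big)(Nx).$$
For fixed $n$, the operator acting on $H\otimes H$ has a Schwartz kernel. Together with $|u(x)|\le|x|\|\na u\|_{L^\infty}$, this gives $\|w(0)\|_0+\|R_2\|_{L^1L^2}=O(N^{-s})$. The same bound holds for $R_3$, because $b'$ and $\na\bar b$ are bounded and vanish on a fixed ball about $0$. Also
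$$N^{s-\al}\|\La^{-\al}R_1\|_0=\|(1-\mathcal P_n)\La^{-\al}\mathbb P\dv(H\otimes H)\|_0.$$
This tends to zero as $n\to\infty$, uniformly in $N$ and $t$, since $\al<s$ and $H\otimes H$ is bounded in $L^1\cap H^m$.

Let $Z=(\na(u-\bar u))(\cdot/N)-\cS(H)$. Letting first $N\to\infty$ and then $n\to\infty$ in \eqref{stab}, we obtain
$$\|Z\|_{L^2\dot H^{\al-1}}+N^{s-\al}\|g\|_{L^\infty L^2}\to0\qquad(N\to\infty).$$
By \eqref{high}, $Z$ is bounded in $L^2\dot H^{m-2}$ and $\|g\|_m=O(N^{m+\al-s})$. Since $\al-1<\frac d2<m-2$, interpolation gives
\begin{equation}\label{Z}
\|Z\|_{L^2L^\infty}+\|g\|_{L^\infty H^{s-\al}}\to0.
\end{equation}
In particular $\|\na(u-\bar u)\|_{L^1L^\infty}\le C_R\eta^2$ for large $N$. Next,
$$2^{-k\al}\|\na S_kh\|_{L^\infty}\le C_R\eta\min\{1,(2^k/N)^{s-\al}\},\qquad2^{-k\al}\|\na S_k\bar b\|_{L^\infty}\le\bar C2^{-k\al}.$$
Splitting at $2^k=\sqrt N$, we find
\begin{equation}\label{sep}
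[b]_\al\le\max\{[\bar b]_\al,C_R\eta\}+o(1).
\end{equation}
So $T_N=T$ if $\eta_0$ is small and $N$ is large.

Finally, $H^0=\eta(E_{\bar\theta})_*\varphi$ solves the equation of $H$ with $U$ replaced by $U^0=\na\bar u(t,0)x$. On the support of $H^0$ we have $\|U-U^0\|_{L^1W^{1,\infty}}\le C_R\eta^2$ for large $N$. The $L^2$ estimate gives $\|H-H^0\|_0\le C_R\eta^3$, and interpolation gives $\|H-H^0\|_{d+2}\le C_R\eta^2$. The lemma follows from \eqref{Sb} and \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform} in cases (ii)--(iv)]
Set
$$R=1+(M+2)\sup_{-1\le\theta\le M+1}\|\cS((E_\theta)_*\varphi)\|_{L^\infty}.$$
For a large integer $n$ define $\eta$ by $n\eta^2T=M+1$. Then $\eta\le\eta_0$ and $nC_R\eta^3\le1$. Starting from the zero solution, apply Lemma \ref{bubble} repeatedly with dyadic scales $N_1<N_2<\cdots$. Let $u^{(k)}$ and $\theta_k$ belong to the $k$th solution. We stop as soon as $\theta_k(T)\ge M$.

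Suppose that $k\le n$ and that $\theta_0,\dots,\theta_{k-1}$ take values in $[-1,M+1]$. Summing the estimates of Lemma \ref{bubble} gives
$$\|\na u^{(k)}\|_{L^1L^\infty}\le R,\qquad\theta_k(t')-\theta_k(t)\ge k\eta^2(t'-t)-1\quad(t\le t').$$
If $\theta_k(T)<M$, then $\theta_k$ also takes values in $[-1,M+1]$, and the construction continues. For $k=n$ the second inequality gives $\theta_n(T)\ge M$. So the construction stops after at most $n$ steps.

The data are $u_0=0$ and $b_0=\eta\sum_kN_k^{\al-1}\varphi(N_kx)$. We have
$$2^{j(s-\al)}\big\|\Delta_j\big(N^{\al-1}\varphi(N\cdot)\big)\big\|_0\le C_\varphi\min\{(2^j/N)^{s-\al},N/2^j\}.$$
Hence $\|b_0\|_{B^{s-\al}_{2,q}}\le C_\varphi\eta n^{1/q}$, which tends to zero as $n\to\infty$ if $q>2$. This settles (iii). Case (ii) follows from the embedding $B^{s-\al}_{2,\infty}\subset B^\sigma_{2,1}$.

In case (iv), $\varphi(N\cdot)$ tends weakly to zero in $H^{d/2}$ and its norm tends to $\|\varphi\|_{\dot H^{d/2}}$. If the $N_k$ grow fast enough, then
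$$\|b_0\|^2_{d/2}\le2n\eta^2\|\varphi\|^2_{\dot H^{d/2}}=2(M+1)T^{-1}\|\varphi\|^2_{\dot H^{d/2}}.$$
By Lemma \ref{profile}, this can be made as small as we wish.
\end{proof}

\appendix
\section{Besov spaces and auxiliary estimates}

We use the Littlewood--Paley decomposition of \cite[Chapter 2]{BCD}. The inhomogeneous blocks are $f_j=\Delta_jf$ for $j\ge-1$, and $S_k=\sum_{j<k}\Delta_j$. The norm of $B^r_{2,q}$ is the $\ell^q$ norm of $2^{jr}\|f_j\|_{L^2}$, so $H^r=B^r_{2,2}$. Dots indicate the homogeneous versions. We write $\mathbb P$ for the Leray projection, $\ip{f,g}$ for the $L^2$ inner product, and $\ip\xi=(1+|\xi|^2)^{1/2}$. For $\gamma\ge0$ let
$$[f]_\gamma=\sup_{k\ge0}2^{-k\gamma}\|\na S_kf\|_{L^\infty}.$$
Then $[f]_0\les\|\na f\|_{L^\infty}$ and $[f]_\al\les\|f\|_{\dot H^{s-\al}}$. The following product laws are standard \cite[Sections 2.6 and 2.8]{BCD}.

\begin{lemma}\label{prod}
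(a) If $r_1,r_2<\frac d2$ and $r_1+r_2>0$, then $\|fg\|_{B^{r_1+r_2-d/2}}\les\|f\|_{r_1}\|g\|_{r_2}$. The same holds with homogeneous norms.

(b) The space $\mathcal A=H^{d/2}\cap L^\infty$ is an algebra. For $|r|<\frac d2$, multiplication by $f$ has norm $\les\|f\|_{\mathcal A}$ on $H^r$ and on $B^r$.
\end{lemma}

The norms in (a) increase with the modulus of the Fourier transform. So (a) also holds for bilinear Fourier multipliers with bounded symbols.

\begin{lemma}\label{comm}
Let $\dv v=0$ and $C_j(v,f)=[P_j,v\cdot\na]f$. Here $P_j=\Delta_j$, or $j\ge0$ and $P_j$ has symbol $\psi(2^{-j}\xi)$ with $\psi$ smooth and supported in $\frac34\le|\xi|\le\frac83$.

(a) If $0<\al<1$ and $0\le r<s$, then
$$\sum_j2^{j(r-\al)}\big(\|C_j\|_0+2^{-jd/2}\|C_j\|_{L^\infty}\big)\les\|v\|_{s-\al}\|f\|_r.$$

(b) If $r>0$ and $\gamma,\gamma'\ge0$, then
$$\big\|2^{jr}\|C_j\|_0\big\|_{\ell^2}\les[v]_\gamma\|f\|_{r+\gamma}+[f]_{\gamma'}\|v\|_{r+\gamma'}.$$
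\end{lemma}

\begin{proof}
With $v^\sharp=v-S_{j-4}v$, we have
$$C_j=[P_j,S_{j-4}v\cdot\na]f+P_j(v^\sharp\cdot\na S_{j+5}f)-v^\sharp\cdot\na P_jf+\sum_{k\ge j+5}\sum_{|l-k|\le3}P_j\dv(v_lf_k).$$
Apply the mean value theorem to the kernel of the first term, and Bernstein's inequality to the others:
\begin{multline*}
\|C_j\|_0\les\|\na S_{j-4}v\|_{L^\infty}\sum_{|k-j|\le3}\|f_k\|_0+\|\na S_{j+5}f\|_{L^\infty}\sum_{k\ge j-4}\|v_k\|_0\\
+2^j\sum_{k\ge j+5}\sum_{|l-k|\le3}\min\{2^{jd/2}\|v_l\|_0,\|v_l\|_{L^\infty}\}\|f_k\|_0.
\end{multline*}
Part (b) follows from Young's inequality for sequences.

For (a), normalize $\|v\|_{s-\al}=\|f\|_r=1$. There is a sequence $(c_j)$ bounded in $\ell^2$ such that
$$\|\na S_jv\|_{L^\infty}+2^j\|v^\sharp\|_{L^\infty}\les c_j2^{j\al},\qquad\|\na S_jf\|_{L^\infty}\les c_j2^{j(s-r)}.$$
After multiplication by $2^{j(r-\al)}$, the first two terms in the bound are products of two $\ell^2$ sequences. The third is the convolution of such a product with $2^{-(k-j)(s-\al+r)}$, $k>j$. This proves the $L^2$ estimate. The $L^\infty$ estimate follows from Bernstein's inequality, except for the term $v^\sharp\cdot\na P_jf$, for which we use the last display.
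\end{proof}

Divergence-free data in $H^\infty$ generate a unique maximal smooth solution. It can be continued as long as one $H^m$ norm with $m>s$ stays bounded. These facts follow from the classical energy method.

\begin{lemma}\label{tame}
Let $0<\al<s<m$. A smooth solution on $[0,T]$ satisfies
$$\|(u,b)\|_{L^\infty H^m}+\|\La^\al u\|_{L^2H^m}\le C\|(u_0,b_0)\|_m\exp\Big(C\int_0^T\big(1+\|\na u\|_{L^\infty}+[b]_\al^2\big)dt\Big).$$
If $b=0$, one may replace $\|\na u\|_{L^\infty}$ by $[u]_\al^2$. A smooth solution can also be continued as long as $\int(\|u\|_s+[b]_\al^2)\,dt$ is finite.
\end{lemma}

\begin{proof}
With $P_j=\Delta_j$, the equations give
\begin{multline}\label{dy}
\frac12\frac d{dt}\|(u_j,b_j)\|_0^2+\|\La^\al u_j\|_0^2\\
=\ip{C_j(b,b)-C_j(u,u),u_j}+\ip{C_j(b,u)-C_j(u,b),b_j}.
\end{multline}
Multiply by $2^{2jm}$ and sum. We use Lemma \ref{comm}(b) with the seminorms $[u]_0$ and $[b]_\al$, taking $r=m-\al$ for $C_j(b,b)$ and $r=m$ otherwise. The right side is at most
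$$C\|\na u\|_{L^\infty}\|(u,b)\|_m^2+C[b]_\al\|b\|_m\|u\|_{m+\al}.$$
Young's and Gronwall's inequalities give the first claim. If $b=0$, we estimate $C_j(u,u)$ in the way $C_j(b,b)$ was estimated. The last claim follows by inserting $\|\na u\|_{L^\infty}\les1+\|u\|_s\log(e+\|u\|_m)$ in the differential inequality.
\end{proof}

\begin{lemma}\label{ker}
Let $\mu=\frac1{2\al}$. The kernel $K$ of $e^{-t\La^{2\al}}\mathbb P\dv$ satisfies
$$|\na^kK(t,x)|\les(t^\mu+|x|)^{-d-1-k}.$$
If $f\in H^\infty$ is odd and $0<\gamma<s$, then $\||x|^{-\gamma}f\|_0\les\|f\|_{\dot H^\gamma}$.
\end{lemma}

\begin{proof}
For the first claim, sum over $j$ the bounds
$$|\dot\Delta_j\na^kK(t,x)|\les2^{j(d+1+k)}e^{-ct2^{2\al j}}(1+2^j|x|)^{-d-2-k}.$$
For the second, $\dot\Delta_jf(0)=0$ and Bernstein's inequality give
$$\|\dot\Delta_jf\|_{L^2(|x|\le2^{-k})}\les\min\{1,2^{(j-k)s}\}\|\dot\Delta_jf\|_0.$$
Multiply by $2^{k\gamma}$, sum over $j$, and take the $\ell^2$ norm in $k$.
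\end{proof}

\end{document}
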